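\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\UH}{\mathbb H}
\newcommand{\cD}{\overline{\mathbb D}}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A critical exponent for canonical divisors]
{A critical exponent between $0$ and $1$ for canonical divisors in weighted Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Beurling-type theorem holds on $A^2_\alpha$ exactly when $-1<\alpha\le1$.
The finer theory of Hedenmalm, Jakobsson and Shimorin, which compares the
wandering vectors of nested invariant subspaces, covers only $\alpha\le0$.
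We prove that this comparison has its own critical exponent $\alpha_*$, and that
$0<\alpha_*<1$. Adding a zero increases the modulus of the canonical divisor on
the circle, for all weights $\omega$ with $\omega/(1-|z|^2)^\alpha$
logarithmically subharmonic, if and only if $\alpha\le\alpha_*$. We also show
that the domination theorem and the biharmonic maximum principle break down
strictly inside the Beurling range.
\end{abstract}

\maketitle

\section{Introduction}

The Beurling-type theorem for an operator $T$ asserts that each closed invariant
subspace $\mathcal M$ is generated by its wandering subspace
$\mathcal M\ominus T\mathcal M$. We are concerned with how the wandering subspace
of a shift changes when $\mathcal M$ is made smaller.

Let $\D$ be the unit disk, $\T$ its boundary, $dA=\pi^{-1}dx\,dy$ and
$\Delta=\partial\bar\partial$. For $\alpha>-1$, the space $A^2_\alpha$ consists
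of the holomorphic functions on $\D$ with
\[
\|f\|_\alpha^2=(\alpha+1)\int_\D|f(z)|^2(1-|z|^2)^\alpha\,dA(z)<\infty .
\]
Given a zero sequence $A\subset\D\setminus\{0\}$, let $I_A$ be the subspace of
functions vanishing on $A$, counting multiplicities, and let $K_A$ be its
reproducing kernel. The wandering subspace $I_A\ominus zI_A$ is spanned by the
\emph{canonical divisor} $G_A=K_A(\cdot,0)/\sqrt{K_A(0,0)}$.

In the Hardy space, $G_A$ is the Blaschke product $\beta_A$, so that
$G_B=\beta_{B\setminus A}G_A$ for $A\subset B$. Hedenmalm, Jakobsson and Shimorin
\cite{HJS} found the Bergman substitute for this identity. Their domination
theorem says that, for finite $A\subset B$ and $\alpha\le0$,
\begin{equation}\label{dom}
\|G_Af\|_\alpha\le\|G_Bf\|_\alpha\qquad\text{for all polynomials }f .
\end{equation}
Testing on peak functions, one obtains
\begin{equation}\label{mon}
|G_A|\le|G_B|\qquad\text{on }\T .
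\end{equation}
The source of \eqref{dom} is a maximum principle. Call a weight $\omega$
\emph{reproducing} if $\int_\D h\omega\,dA=h(0)$ for all harmonic polynomials $h$.
If $\omega$ is reproducing and $\log\omega$ is subharmonic, then the Green
function $\Gamma_\omega$ of $\Delta\omega^{-1}\Delta$, with vanishing boundary
values and normal derivative, is nonnegative \cite{HJS}. McCullough and Richter
\cite{MR} gave an operator-theoretic treatment of nested subspaces, again for
$\alpha\le0$.

The other main results of the subject reach $\alpha=1$ and stop there.
Hedenmalm's expansive property \cite{H}, which is \eqref{dom} with
$A=\varnothing$, holds up to $\alpha=1$ and fails beyond; see \cite{HZ,S}. The
Beurling-type theorem of Aleman, Richter and Sundberg \cite{ARS} was extended to
$\alpha\le1$ by Shimorin \cite{S}. Lin, Xu and Yu \cite{LXY} showed that this range
is sharp, and Xu and Yu \cite{XY} found the same range for all powers of the shift.
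Hedenmalm and Olofsson \cite{HO} extended the Hele-Shaw flow, a principal tool of
\cite{HJS}, to weights for which $\omega/(1-|z|^2)$ is logarithmically
subharmonic. One would therefore expect \eqref{dom}, \eqref{mon} and the maximum
principle to hold up to $\alpha=1$ as well.

For $\alpha\ge0$, let $\W_\alpha$ be the class of strictly positive
$\omega\in C^\infty(\cD)$ such that
\[
\Delta\log\omega\ge-\frac{\alpha}{(1-|z|^2)^2},
\]
that is, such that $\omega/(1-|z|^2)^\alpha$ is logarithmically subharmonic. These
classes increase with $\alpha$. Let $K$ be the reproducing kernel of the Bergman
space $A^2(\omega)$, and put $G_\omega=K(\cdot,0)/\sqrt{K(0,0)}$. For
$b\in\D\setminus\{0\}$, define $G_{\omega,b}$ in the same way from the kernel of
$\{f\in A^2(\omega):f(b)=0\}$, and put $\beta_b(z)=(b-z)/(1-\bar bz)$. We say that
$\omega$ has \emph{monotone divisors} if
\begin{equation}\label{M}
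|G_{\omega,b}|\ge|\beta_b|\,|G_\omega|\quad\text{in }\D,
\qquad\text{for every }b\in\D\setminus\{0\}.
\end{equation}

Our main result shows that the threshold is neither $0$ nor $1$.

\begin{thm}\label{t1}
There is a number $\alpha_*$ with $0<\alpha_*<1$ such that every weight in
$\W_\alpha$ has monotone divisors if and only if $\alpha\le\alpha_*$.
\end{thm}

For the standard spaces we obtain the following.

\begin{thm}\label{t2}
\textup{(i)} Let $0\le\alpha\le\alpha_*$, and let $A\subset B\subset\D\setminus\{0\}$
be zero sequences of $A^2_\alpha$ such that $B\setminus A$ is a Blaschke sequence.
Then $|G_B|\ge|\beta_{B\setminus A}|\,|G_A|$ in $\D$. In particular, \eqref{mon}
holds for all finite $A\subset B$.

\textup{(ii)} There is $\alpha_1<1$ such that, for $\alpha_1<\alpha\le1$, both
\eqref{dom} and \eqref{mon} fail for some $A=\{a\}$ and $B=\{a,b\}$.
\end{thm}

For a reproducing weight, $Q_\omega=2\re K-1$ is the reproducing kernel of the
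weighted harmonic Bergman space. Its negativity on the torus is the key kernel
estimate of \cite{HJS}.

\begin{thm}\label{t3}
\textup{(i)} If $\omega\in\W_{\alpha_*}$ is reproducing, then
$Q_\omega(z,\zeta)\le0$ for all distinct $z,\zeta\in\T$.

\textup{(ii)} For every $\alpha>\alpha_*$, in particular for $\alpha=1$, there is a
reproducing weight $\omega\in\W_\alpha$ such that $\Gamma_\omega$ takes negative
values.
\end{thm}

We do not determine the value of $\alpha_*$. Nor do we prove that \eqref{dom} or
$\Gamma_\omega\ge0$ holds for some $\alpha>0$: the positive statements above concern
\eqref{mon} and $Q_\omega$.

The operator inequality used in \cite{HJS} forces $n\mapsto\|z^n\|^{-2}$ to be
concave, so it is false in $A^2_\alpha$ for every $\alpha>0$. We replace it by a
geometric fact: for small $\alpha$, the logarithm of the quotient of two kernel
functions is univalent.

The paper is arranged as follows. Section~\ref{s2} proves this univalence and
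deduces \eqref{M} for small $\alpha>0$. Section~\ref{s3} constructs the two-point
counterexample and proves Theorems~\ref{t1} and~\ref{t2}. Section~\ref{s4} treats
the Green function.

\section{The positive range: univalence of kernel quotients}\label{s2}

In this section $0\le\alpha<1$, $\omega\in\W_\alpha$, and $k_a=K(\cdot,a)$. The
upper half-plane is denoted by $\UH$. We need the weighted form of Fefferman's
expansion; see \cite{E}.

\begin{thm}\label{fef}
If $\omega\in C^\infty(\cD)$ is strictly positive, then there are
$p,q\in C^\infty(\cD\times\cD)$, with $p(\zeta,\zeta)=1/\omega(\zeta)$ for
$\zeta\in\T$, such that
\[
K(z,w)=\frac{p(z,w)}{(1-z\bar w)^2}+q(z,w)\log(1-z\bar w).
\]
\end{thm}

Thus $k_a$ is also defined for $a\in\T$ and is smooth on $\cD\setminus\{a\}$, and
\[
\ell(z,w)=(1-z\bar w)^2K(z,w)
\]
is continuous on $\cD\times\cD$. We also use a standard convergence fact. Suppose
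that bounded weights decrease to a weight whose Bergman space has locally bounded
point evaluations and contains the polynomials as a dense subset. Then the kernels
converge locally uniformly.

We begin with three inequalities that use the curvature condition. The first is a
homogeneous counterpart of Shimorin's inequality for the polynomial $1-(1-z)^3$
\cite{S}. Laplace transforms of $\sin^\alpha\theta$, which appear in the proof, also
drive the construction in \cite{LXY}.

\begin{lem}\label{l1}
There are absolute constants $\alpha_0\in(0,\frac12)$ and $c_0>0$ with the following
property. Let $m=|m|e^{i\theta}$, $0<\theta<\pi$, be a conformal or anticonformal
map of a domain $\Omega\subset\D$ onto $\UH$. Let $f\not\equiv0$ be holomorphic in
$\Omega$, and put $d\mu=|f|^2\omega\,dA$ on $\Omega$. If $|m|^3\in L^1(\mu)$, then
\begin{equation}\label{ea}
\int|m|^3\sin3\theta\,d\mu\ge\frac{1-\alpha}{3+\alpha}\int|m|^3\sin\theta\,d\mu>0 .
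\end{equation}
If $\alpha\le\alpha_0$ and $|m|^{5/2}\in L^1(\mu)$, then
\begin{gather}
\int|m|^{5/2}\cos\tfrac52\theta\,d\mu>0,\label{eb}\\
-\int|m|^{5/2}\cos\tfrac52\bigl(\theta-\tfrac\pi2\bigr)\,d\mu
\ge c_0\int|m|^{5/2}\,d\mu .\label{ec}
\end{gather}
\end{lem}

\begin{proof}
By the Schwarz--Pick lemma, the density of $\mu$ in the coordinate $m$ is
$(\im m)^\alpha\nu(m)$ with $\log\nu$ subharmonic. For $k=3$ or $k=\frac52$ and
bounded $\phi$, polar coordinates give
\[
\int|m|^k\phi(\theta)\,d\mu=\frac1\pi\int_0^\pi\phi(\theta)\sin^\alpha\theta\,V(\theta)\,d\theta,
\quad
V(\theta)=\int_{\mathbb R}e^{(k+\alpha+2)s}\nu(e^{s+i\theta})\,ds .
\]
For each real $t$, the locally integrable function $e^{t\theta}V(\theta)$ is an
integral of horizontal translates of a subharmonic function of $s+i\theta$. It is
therefore convex. Hence $V$ is positive and logarithmically convex.

Suppose that $\phi\le0$ on $[\theta_1,\theta_2]\subset(0,\pi)$ and $\phi\ge0$
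elsewhere. Let $Ce^{t\theta}$ agree with $V$ at $\theta_1$ and $\theta_2$. Then
$\phi\cdot(V-Ce^{t\theta})\ge0$. Each of the three inequalities involves a function
$\phi$ with this sign pattern, provided $c_0\le\frac12$. So it suffices to check
them for $V=e^{t\theta}$, $t\in\mathbb R$.

For \eqref{ea}, put $n=3+\alpha$. Then
\[
\Bigl(\sin3\theta-\frac{1-\alpha}{3+\alpha}\sin\theta\Bigr)\sin^\alpha\theta
=\frac4{n^2}(\sin^n\theta)'' ,
\]
and two integrations by parts give the result.

For the other two inequalities, note that
\[
\int_0^\pi e^{t\theta}\cos\tfrac52\theta\,d\theta
=\frac{\frac52e^{\pi t}-t}{t^2+\frac{25}4}>0,
\]
and that
$\phi_1(\theta):=-\cos\frac52(\theta-\frac\pi2)
=2^{-1/2}\bigl(\cos\frac52\theta+\cos\frac52(\pi-\theta)\bigr)$.
Both $\cos\frac52\theta$ and $\phi_1-\frac12$ are positive at all points of $(0,\pi)$
close to $0$ or $\pi$. Hence their integrals against $e^{t\theta}\sin^\alpha\theta$
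are positive for $|t|\ge t_0$ and all $\alpha\in[0,1]$, with some fixed $t_0$. For
$|t|\le t_0$, the inequalities follow by continuity from the case $\alpha=c_0=0$.
\end{proof}

The next identity extends the reproducing property to boundary points.

\begin{lem}\label{l2}
Let $f=\sum_jc_jk_{a_j}$, where the $a_j\in\cD$ are distinct. Let $h$ be meromorphic
in $\D$, with $hf$ holomorphic, and continuous on $\cD$ outside a finite set
containing no $a_j$. Assume the following.
\begin{enumerate}
\item[\textup{(a)}] Near each singular point $z\in\T$ of $h$, we have
$h(u)=O(|u-z|^{-3})$ and $h|f|^2$ is integrable.
\item[\textup{(b)}] If $a_j\in\T$, then $h(a_j)$ is real and
$h(u)-h(a_j)=O(|u-a_j|^{5/2})$.
\end{enumerate}
Then
\[
\int_\D(\im h)|f|^2\omega\,dA=\im\sum_{j,k}h(a_j)\,\bar c_jc_kK(a_j,a_k),
\]
where the terms with $j=k$ and $a_j\in\T$ are omitted.
\end{lem}

\begin{proof}
First let $h$ be a polynomial. Replace every $a_j$ by $ra_j$, with $r<1$. The full
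identity then follows from the reproducing property. As $r\to1$, the terms to be
omitted are $O((1-r)^{1/2})$. The left side converges by domination, since
$|k_{ra_j}(u)|\le C|u-a_j|^{-2}$ for $a_j\in\T$.

Subtracting a polynomial, we may now assume that $h(a_j)=0$ whenever $a_j\in\T$. Put
\[
\chi_\varepsilon(u)=\prod_z\Bigl(\frac{1-\bar zu}{1+\varepsilon-\bar zu}\Bigr)^4,
\]
where $z$ runs over the singular points of $h$ on $\T$. The holomorphic function
$\phi=\chi_\varepsilon hf$ is continuous on $\cD$ and is $O(|u-a_j|^{1/2})$ at each
$a_j\in\T$. Letting $r\to1$ in $\langle\phi,k_{ra_j}\rangle=\phi(ra_j)$, we get
$\int\phi\,\overline{k_{a_j}}\,\omega\,dA=\phi(a_j)$ for all $j$. Multiply by
$\bar c_j$, sum, and let $\varepsilon\to0$, using $|\chi_\varepsilon|\le1$.
\end{proof}

The absence of interior zeros in the following lemma is known \cite{S,HP}. We need
it up to the boundary.

\begin{lem}\label{l3}
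The function $\ell$ has no zeros on $\cD\times\cD$. Moreover, the inequality in
\eqref{M} holds in $\D$ if and only if $|G_{\omega,b}|\ge|G_\omega|$ on $\T$.
\end{lem}

\begin{proof}
Suppose that $k_\zeta(z)=0$, where $\zeta\in\T$ and $z\in\cD\setminus\{\zeta\}$. If
$z\in\T$, take a M\"obius map $m:\D\to\UH$ with $m(\zeta)=0$ and $m(z)=\infty$.
Lemma~\ref{l2} gives $\int\im(m^3)|k_\zeta|^2\omega\,dA=0$, contrary to \eqref{ea}.

If $z\in\D$, take $m(\zeta)=\infty$ and $m(z)=i$. Lemma~\ref{l2} with
$h=-1/(m^3+m)$ gives
\[
\int_\D\im(m^3+m)\,\Bigl|\frac{k_\zeta}{m^3+m}\Bigr|^2\omega\,dA=0,
\]
which again contradicts \eqref{ea}.

Hence $\ell\ne0$ on $\cD\times\T$ and, by symmetry, on $\T\times\cD$. The number of
zeros of $\ell(\cdot,w)$ in $\D$ is therefore independent of $w\in\cD$, and it is
zero for $w\in\T$.

The function $G_{\omega,b}/\beta_b$ is a constant multiple of the kernel at $0$ for
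the weight $|\beta_b|^2\omega$. This kernel is the limit of the corresponding kernels
for $(|\beta_b|^2+\varepsilon)\omega\in\W_\alpha$, so it has no zeros in $\D$ by
Hurwitz's theorem. The second assertion follows from the minimum principle.
\end{proof}

We fix the continuous branch $\log K=\log\ell-2\log(1-z\bar w)$ that is real on the
diagonal, and set
\[
\Theta(a,z,\zeta)=\im\bigl(\log K(a,z)+\log K(z,\zeta)+\log K(\zeta,a)\bigr).
\]

Let $\varphi$ be an automorphism of $\D$, and let $g$ be holomorphic in $\D$, and
smooth and zero-free on $\cD$. Then $|g|^2(\omega\circ\varphi)|\varphi'|^2$ lies in
$\W_\alpha$ and has kernel $K(\varphi(z),\varphi(w))/(g(z)\overline{g(w)})$. This
change preserves $\Theta$, up to the action of $\varphi$. If $\varphi$ is the
identity, it also preserves \eqref{M}. By Lemma~\ref{l3}, we can use it to move any
point of $\D$ to the origin and to arrange that $k_0=1$, which means that $\omega$
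is reproducing.

\begin{prop}\label{p1}
There is an absolute constant $\alpha_0'\in(0,\alpha_0]$ such that
$|\Theta|\le7\pi/6$ on $\D^3$ whenever $\alpha\le\alpha_0'$.
\end{prop}

\begin{proof}
Let $\alpha\le\alpha_0$, and let $\zeta,z,a$ be distinct points of $\T$ in
counterclockwise order. We shall prove that
\begin{equation}\label{sin}
\sin\Theta(a,z,\zeta)\ge-C\alpha .
\end{equation}
Here and below, $C$ and $C_1$ denote absolute constants. We may assume that the three
points are the cube roots of unity and that $k_0=1$.

\medskip\noindent
\emph{Step 1. Estimates for two boundary points.}

Let $v\ne w$ be any two of the three points, and put
\[
c=K(w,v),\qquad f_{v,w}=k_v/c-1,\qquad \psi=1-1/c=-f_{v,w}(0).
\]
Then $f_{v,w}(w)=0$. Let $m:\D\to\UH$ be the M\"obius map with $m(v)=0$,
$m(w)=\infty$ and $|m(0)|=1$. Note that $\arg m(0)$ is $\pi/3$ or $2\pi/3$. For
$h=-i(-im)^{5/2}$ and for $h=m^3$, Lemma~\ref{l2} gives
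\begin{equation}\label{e1}
\int_\D(\im h)|f_{v,w}|^2\omega\,dA=\im\bigl(h(0)\psi\bigr).
\end{equation}
With the first choice, \eqref{ec} and the reproducing property of $\omega$ yield
\[
\im\bigl(h(0)\psi\bigr)\ge c_0\Bigl|\int_\D hf_{v,w}^2\,\omega\,dA\Bigr|=c_0|\psi|^2 .
\]
Thus $|\psi|\le1/c_0$. Since $\im h(0)=-\cos\frac{5\pi}{12}$, we also have
$0\le\im(h(0)\psi)\le-\cos\frac{5\pi}{12}+1/|c|$. Consequently,
\begin{equation}\label{e2}
\cos\tfrac{5\pi}{12}\le\frac1{|K(w,v)|}\le1+\frac1{c_0}.
\end{equation}
With the second choice, \eqref{e1} and \eqref{ea} yield
\begin{equation}\label{e3}
\int_\D|m|^2(\im m)\,|f_{v,w}|^2\omega\,dA\le 7/c_0 .
\end{equation}

\medskip\noindent
\emph{Step 2. An integral formula for $\sin\Theta$.}

Let $\xi=x+iy:\D\to\UH$ be the M\"obius map taking $\zeta,z,a$ to $0,1,\infty$, so
that $\xi(0)=e^{i\pi/3}$. Put
\[
f=f_{\zeta,z}-f_{a,z}=\frac{k_\zeta}{K(z,\zeta)}-\frac{k_a}{K(z,a)},\qquad
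d\mu=|f|^2\omega\,dA,
\]
and
\[
h=\frac{\xi^3(2-\xi)}{(1-\xi)^3(1+\xi)}=1+\frac{2\xi-1}{(1-\xi)^3(1+\xi)} .
\]
We have $f(z)=0$. Also $h=O(\xi^3)$ at $\xi=0$ and $h=1+O(\xi^{-3})$ at $\xi=\infty$.
Hence Lemma~\ref{l2} applies and gives
\begin{equation}\label{e4}
J:=\int\im h\,d\mu=-\im\frac{K(a,\zeta)}{K(a,z)K(z,\zeta)}
=\Bigl|\frac{K(a,\zeta)}{K(a,z)K(z,\zeta)}\Bigr|\sin\Theta(a,z,\zeta).
\end{equation}

\medskip\noindent
\emph{Step 3. A lower bound for $J$.}

We work in the variable $\xi$. Define
\begin{gather*}
T=\frac{y^3}{|\xi|^2|\xi-1|^2},\qquad
E=\frac{y|\xi|^2}{|\xi-1|^4|\xi+1|^2},\\
\sigma=3-2y^2\,\frac{|\xi|^2+|\xi-1|^2+1}{|\xi|^2|\xi-1|^2}.
\end{gather*}
We claim that
\begin{equation}\label{e5}
4\Delta T=2\sigma T/y^2,\qquad \im h=2\sigma E .
\end{equation}
Indeed, $\Delta\log T=-3/(4y^2)$ and
\[
2iy\,\partial\log T=1+\frac{\bar\xi}{\xi}+\frac{\bar\xi-1}{\xi-1}.
\]
The squared modulus of the right side is $3+2\sigma$. This proves the first identity,
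and it shows that $|\sigma|\le3$ and $|\nabla T|\le CT/y$. The second identity follows
from
\begin{align*}
\im\bigl((2\xi^3-\xi^4)(1-2\bar\xi)\bigr)
&=2y\bigl(3x^2(x-1)^2+y^2(2x^2-2x-1)-y^4\bigr)\\
&=2y|\xi|^2|\xi-1|^2\sigma .
\end{align*}

Define $\nu$ on $\UH$ by $d\mu=|1-\xi^{-2}|^2\nu\,dA(\xi)$. Then
\[
Ty^{-2}\nu\,dA=E\,d\mu,\qquad \Delta\nu\ge-\frac{\alpha}{4y^2}\,\nu ,
\]
where the inequality comes from $\omega\in\W_\alpha$. Moreover $E\in L^1(\mu)$,
because $f(z)=0$ and $f$ grows at most quadratically at $\zeta$ and $a$.

Choose $\chi_n\in C_c^\infty(\UH)$ with $0\le\chi_n\le1$ and
$y|\nabla\chi_n|+y^2|\Delta\chi_n|\le C$, and with $\chi_n=1$ on any given compact set
for large $n$. Test the inequality for $\Delta\nu$ against $\chi_nT$ and let
$n\to\infty$. All terms are dominated by $CTy^{-2}\nu$, so \eqref{e5} gives
\begin{equation}\label{e6}
J=\int_{\UH}4(\Delta T)\,\nu\,dA\ge-\alpha\int E\,d\mu .
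\end{equation}

Now put
\[
E'=\frac{y|\xi|^2}{|\xi-1|^4(1+|\xi|^2)} .
\]
Near $\xi=-1$ we have $2\sigma\ge1$, and away from that point $E\le CE'$. Hence
$E\le\im h+C_1E'$ on $\UH$, and \eqref{e6} implies
\[
(1+\alpha)J\ge-C_1\alpha\int E'\,d\mu .
\]
The maps $m$ of Step~1 for the pairs $(\zeta,z)$ and $(a,z)$ are $\xi/(1-\xi)$ and
$1/(1-\xi)$. In both cases $E'\le|m|^2\im m$. Thus $\int E'd\mu\le28/c_0$ by
\eqref{e3}. Together with \eqref{e2} and \eqref{e4}, this proves \eqref{sin}.

\medskip\noindent
\emph{Step 4. Passage to the interior.}

Choose $\alpha_0'$ so that \eqref{sin} gives $\sin\Theta\ge-\frac12$ for
$\alpha\le\alpha_0'$. The set of counterclockwise triples is connected, and $\Theta$
is continuous on it. On this set the terms $-2\log(1-z\bar w)$ contribute exactly
$\pi$ to $\Theta$. The contribution of $\log\ell$ tends to zero as the three points
coalesce. Hence $-\pi/6\le\Theta\le7\pi/6$ on all counterclockwise triples.

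Reversing the order changes the sign of $\Theta$, so $|\Theta|\le7\pi/6$ almost
everywhere on $\T^3$. Since $\Theta$ is bounded on $\D^3$ and harmonic in each
variable, the same bound holds there.
\end{proof}

For distinct $a,b\in\cD$, write $L_{a,b}=\log K(\cdot,b)-\log K(\cdot,a)$.

\begin{prop}\label{p2}
If $\alpha\le\alpha_0$ and $a,b\in\D$ are distinct, then $L_{a,b}$ maps $\cD$
homeomorphically onto a closed Jordan domain.
\end{prop}

\begin{proof}
\emph{Step 1. For distinct $a,b\in\T$, the function $L_{a,b}$ is injective on each
arc of $\T\setminus\{a,b\}$.}

Otherwise some $f=k_b-ck_a$ vanishes at two points of the same arc. Choose a M\"obius
map $\xi:\D\to\UH$ that takes $\{a,b\}$ to $\{\pm s\}$ and these two zeros to
$\{\pm t\}$, where $0<s<t$. Put
\[
\rho=\frac{s^2-\xi^2}{t^2-\xi^2}.
\]
Then $\rho$ omits $(-\infty,0]$ in $\D$, and $h=i\rho^{5/2}$ satisfies the hypotheses
of Lemma~\ref{l2}, with $h(a)=h(b)=0$. Hence
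\[
\int_\D|\rho|^{5/2}\cos\bigl(\tfrac52\arg\rho\bigr)\,|f|^2\omega\,dA=0 .
\]
On the other hand, $\rho$ maps $\{\re\xi<0\}$ conformally onto $\UH$, and $\bar\rho$
maps $\{\re\xi>0\}$ anticonformally onto $\UH$. By \eqref{eb}, each of these two
halves of $\D$ contributes a positive amount to the integral. This is a
contradiction.

\medskip\noindent
\emph{Step 2. For distinct $a,b\in\T$, the function $L=L_{a,b}$ is injective in $\D$.}

By Lemma~\ref{l3}, $\im L$ is bounded, while $\re L\to-\infty$ at $a$ and
$\re L\to+\infty$ at $b$. So the images of the two arcs are simple curves running from
one end of a horizontal strip to the other. If $w$ lies on neither curve, then
$\arg(L-w)$ changes by $\pm\pi$ along each arc, and it has limits at $a$ and $b$.
By the argument principle, $L$ takes the value $w$ at most once. The two curves form a
nowhere dense set and $L$ is open, so $L$ is injective in $\D$.

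\medskip\noindent
\emph{Step 3. Exchange of the variables.}

Now let $a,b\in\D$ be distinct, and let $z,\zeta\in\T$ be distinct. The Hermitian
symmetry of $\log K$ and Step~2 give
\[
L_{a,b}(z)-L_{a,b}(\zeta)=\overline{L_{\zeta,z}(b)-L_{\zeta,z}(a)}\ne0 .
\]
Thus $L_{a,b}$ is holomorphic in $\D$, continuous on $\cD$ and injective on $\T$. The
conclusion follows from the Darboux--Picard theorem.
\end{proof}

\begin{cor}\label{c1}
If $\alpha\le\alpha_0'$, then every weight in $\W_\alpha$ has monotone divisors.
\end{cor}

\begin{proof}
We may assume that $k_0=1$, so that $G_\omega=1$. Fix $b\ne0$ and put $\kappa=K(b,b)$.
Then $\kappa-1=\|k_b-1\|^2>0$. The function $g=G_{\omega,b}$ satisfies
\begin{equation}\label{e7}
g=\frac{1-k_b/\kappa}{\sqrt{1-1/\kappa}},\qquad
(\kappa-1)\bigl(|g|^2-1\bigr)=1-2\re k_b+|k_b|^2/\kappa .
\end{equation}
By Lemma~\ref{l3}, it is enough to prove that
\begin{equation}\label{e8}
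1-2\re c+|c|^2/\kappa\ge0
\end{equation}
for every $c\in k_b(\T)$.

We first prove \eqref{e8} for $c\notin k_b(\cD)$. In this case $\phi=g/(k_b-c)$ is
bounded and holomorphic, and $\phi(b)=0$. Therefore
\[
\frac{|c|\sqrt{1-1/\kappa}}{|1-c|}=|c\,\phi(0)|
=\bigl|\langle\phi,k_b-ck_0\rangle\bigr|\le\int_\D|g|\,\omega\,dA\le1 ,
\]
which is \eqref{e8}.

Now let $c=k_b(z)$ with $z\in\T$. We may assume that $\re c>0$. Put
$L=L_{0,b}=\log k_b$. Since $\im L=\Theta(0,\cdot,b)$, Proposition~\ref{p1} gives
$|\im L|\le7\pi/6$ on $\cD$. In particular, $\re c>0$ forces $|\im L(z)|<\pi/2$.

By Proposition~\ref{p2}, $L(z)$ lies on the boundary of the closed Jordan domain
$L(\cD)$. Hence it is a limit of points $w\notin L(\cD)$ with $|\im w|<\pi/2$. For
integers $n\ne0$, the points $w+2\pi in$ also lie outside $L(\cD)$, because their
imaginary parts exceed $3\pi/2$ in modulus. Thus $e^w\notin k_b(\cD)$. So \eqref{e8}
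holds for $e^w$, and in the limit it holds for $c$.
\end{proof}

\section{The negative range}\label{s3}

We first pass from smooth weights to zero sequences.

\begin{lem}\label{l4}
Let $\alpha\ge0$, and suppose that every weight in $\W_\alpha$ has monotone divisors.
Then the conclusion of Theorem~\ref{t2}\textup{(i)} holds in $A^2_\alpha$.
\end{lem}

\begin{proof}
Let $A$ be finite, and let $P$ be the monic polynomial with zero sequence $A$. The
weights
\[
\omega_\varepsilon=(\alpha+1)\bigl(|P|^2+\varepsilon\bigr)(1+\varepsilon-|z|^2)^\alpha
\]
belong to $\W_\alpha$, since
\[
\Delta\log(1+\varepsilon-|z|^2)=-\frac{1+\varepsilon}{(1+\varepsilon-|z|^2)^2}
\ge-\frac1{(1-|z|^2)^2}.
\]
As $\varepsilon\to0$, they decrease to $\omega=(\alpha+1)|P|^2(1-|z|^2)^\alpha$. Their
kernels converge, so \eqref{M} holds for $\omega$. Multiplication by $P$ maps
$A^2(\omega)$ unitarily onto $I_A$. Hence $|G_{A\cup\{b\}}|\ge|\beta_b||G_A|$, and
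induction proves the assertion for finite $B$.

In general, exhaust $A$ and $B\setminus A$ by finite sequences. The corresponding
subspaces decrease to $I_A$ and $I_B$, so their kernels converge, and we may pass to
the limit.
\end{proof}

The counterexample comes from the kernel of $zA^2_\alpha$.

\begin{thm}\label{t4}
There is $\alpha_1\in(0,1)$ such that, for $\alpha_1<\alpha\le1$, there are distinct
$a,b\in\D\setminus\{0\}$ and a point $z_0\in\T$ with
$|G_{\{a,b\}}(z_0)|<|G_{\{a\}}(z_0)|$.
\end{thm}

\begin{proof}
Put $N(x)=(1-x)^{-2-\alpha}-1$. We use the notation $K_A$ also when $0\in A$. For
$0<r<1$,
\begin{equation}\label{e9}
K_{\{0\}}(z,w)=N(z\bar w),\qquad
K_{\{0,r\}}(z,w)=N(z\bar w)-\frac{N(rz)N(r\bar w)}{N(r^2)} .
\end{equation}

Let $x=e^{i\theta}$ with $0<\theta<\pi$. For $\alpha=1$ we have
$N(x)=x(3-3x+x^2)/(1-x)^3$, and hence
\[
\frac{N(x)^2}{N(x^2)}=-i\cot^3\frac\theta2\cdot
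\frac{(4\cos\theta-3-2i\sin\theta)^2}{4\cos2\theta-3-2i\sin2\theta}.
\]
Taking real parts, we find
\[
\re\frac{N(x)^2}{N(x^2)}
=\frac{12\cot^3(\theta/2)\sin\theta\,(1-\cos\theta)\,(4\cos^2\theta+4\cos\theta-7)}
{|3-3x^2+x^4|^2}.
\]
This is positive for $\theta=\pi/12$. Fix this value of $\theta$. By continuity, there
is $\alpha_1\in(0,1)$ such that $\re\bigl(N(x)^2/N(x^2)\bigr)>0$ for
$\alpha_1<\alpha\le1$.

Fix such an $\alpha$. Since $N(r^2)\to+\infty$ as $r\to1$, we can choose $r$ so that
\[
\Bigl|\frac{K_{\{0,r\}}(x,\bar x)}{K_{\{0\}}(x,\bar x)}\Bigr|
=\Bigl|1-\frac{N(rx)^2}{N(x^2)N(r^2)}\Bigr|<1 .
\]
Let $w\to\bar x$ radially. By \eqref{e9}, $K_{\{0,r\}}(w,w)/K_{\{0\}}(w,w)\to1$. So, for
some $w\in\D\setminus\{0,r\}$,
\[
\frac{|K_{\{0,r\}}(x,w)|^2}{K_{\{0,r\}}(w,w)}<\frac{|K_{\{0\}}(x,w)|^2}{K_{\{0\}}(w,w)} .
\]
The automorphism $\beta_w$ exchanges $w$ and $0$, and it induces a unitary weighted
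composition operator on $A^2_\alpha$. Under this operator the last inequality becomes
the assertion, with $a=\beta_w(0)$, $b=\beta_w(r)$ and $z_0=\beta_w(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $\alpha_*$ be the supremum of those $\alpha\ge0$ for which every weight in
$\W_\alpha$ has monotone divisors. Corollary~\ref{c1} gives $\alpha_*\ge\alpha_0'>0$.
Since the classes increase with $\alpha$, Lemma~\ref{l4} and Theorem~\ref{t4} give
$\alpha_*\le\alpha_1<1$.

It remains to treat $\alpha=\alpha_*$. If $\omega\in\W_{\alpha_*}$ and $0<t<1$, then
$\omega(tz)\in\W_{t^2\alpha_*}$, so this weight has monotone divisors. These weights
tend to $\omega$ uniformly as $t\to1$. Hence their kernels converge, and \eqref{M}
holds for $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Part (i) follows from Theorem~\ref{t1} and Lemma~\ref{l4}. In part (ii), the failure of
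\eqref{mon} is Theorem~\ref{t4}. Put $f_n=(1+\bar z_0z)^n$. The two divisors are
continuous on $\cD$, and for each of them $\|Gf_n\|_\alpha/\|f_n\|_\alpha\to|G(z_0)|$.
Hence \eqref{dom} fails for $f=f_n$ with $n$ large.
\end{proof}

\section{Failure of the biharmonic maximum principle}\label{s4}

We now turn to Theorem~\ref{t3}. Its second part uses the potential introduced by
Hedenmalm \cite{H} and by Duren, Khavinson, Shapiro and Sundberg \cite{DKSS}.

\begin{proof}[Proof of Theorem~\ref{t3}]
(i) By Theorem~\ref{t1} and \eqref{e7},
\[
2\re K(z,b)-1\le\frac{|K(z,b)|^2}{K(b,b)},\qquad z\in\T,\quad b\in\D\setminus\{0\}.
\]
Let $b\to\zeta\in\T\setminus\{z\}$. Then $K(b,b)\to\infty$ while $K(z,b)\to K(z,\zeta)$,
so $Q_\omega(z,\zeta)\le0$.

(ii) Since the classes increase, we may assume that $\alpha_*<\alpha<1$. By
Theorem~\ref{t1}, some $\omega\in\W_\alpha$ fails to have monotone divisors. Replacing
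$\omega$ by $|G_\omega|^2\omega$, we may take it to be reproducing. By Lemma~\ref{l3},
there are $b\ne0$ and $z_0\in\T$ such that $g=G_{\omega,b}$ satisfies $|g(z_0)|<1$.

Let $\Phi\in C^\infty(\cD)$ solve
\[
\Delta\Phi=(|g|^2-1)\omega\quad\text{in }\D,\qquad \Phi=0\quad\text{on }\T .
\]
We have $\|g\|=1$ and $g\perp z^ng$ for $n\ge1$. Hence $(|g|^2-1)\omega$ annihilates all
harmonic polynomials, and Green's formula shows that the normal derivative of $\Phi$
vanishes on $\T$. Moreover $\Delta\omega^{-1}\Delta\Phi=|g'|^2$. Therefore
\[
\Phi(z)=\int_\D\Gamma_\omega(z,w)\,|g'(w)|^2\,dA(w).
\]
The second normal derivative of $\Phi$ at $z_0$ equals $4\Delta\Phi(z_0)<0$. Thus
$\Phi(rz_0)<0$ for $r$ close to $1$, and $\Gamma_\omega$ must take negative values.
\end{proof}

\begin{remark}
For $\alpha=0$, inequality \eqref{sin} gives $|\Theta|<\pi$ on $\D^3$. By
Proposition~\ref{p2}, the quotient $K(\cdot,b)/K(\cdot,a)$ is then itself univalent in
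$\D$, for every $\omega\in\W_0$ and all distinct $a,b\in\D$. This cannot persist in
$A^2_\alpha$ for any $\alpha>0$, since the quotient there is
$\bigl((1-\bar az)/(1-\bar bz)\bigr)^{2+\alpha}$. This is the reason for working with
logarithms in Section~\ref{s2}.
\end{remark}

\begin{remark}
For $\alpha$ slightly below $1$, and for $\alpha=1$, every $G_A$ generates $I_A$ and is
an expansive multiplier of $A^2_\alpha$, yet the divisors of nested zero sets need not
be ordered. The proof of Theorem~\ref{t3}(ii) shows that the largest exponent for which
the maximum principle holds throughout $\W_\alpha$ lies in $[0,\alpha_*]$. Whether that
exponent is positive remains open. The passage from $Q_\omega$ to $\Gamma_\omega$ in
\cite{HJS} uses a quantitative form of $Q_\omega\le0$, which our argument does not
provide.
\end{remark}

\end{document}
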